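\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prothm}{Theorem (Prototype)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\Or}{{\mathcal O}_{\rho}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fV}{\mathfrak V}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
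\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\title[Variations of mixed Hodge structures from one lemma]
{Constructing variations of mixed Hodge structures from one lifting lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasuya constructed real variations of mixed Hodge structures on compact K\"ahler manifolds from a canonical mixed Hodge structure on a $1$-minimal model. We obtain his construction by applying one elementary lifting lemma three times. Homotopies of differential graded algebras are not needed, and the gauge transformation is the exponential of a single universal element.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected compact K\"ahler manifold. A {\em real variation of mixed Hodge structure} ($\R$-VMHS) on $M$ is a real flat bundle $(\bE,\nabla)$ of finite rank, with an increasing filtration $\bW_{\ast}$ by flat subbundles and a decreasing filtration $\bF^{\ast}$ of $\bE_{\C}$ by smooth subbundles. One requires that
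\begin{equation}\label{trans}
\nabla A^{0}(M,\bF^{p})\subset A^{1,0}(M,\bF^{p-1})\oplus A^{0,1}(M,\bF^{p})
\end{equation}
for all $p$, and that each $Gr^{\bW}_{k}\bE$ be a real variation of Hodge structure ($\R$-VHS) of weight $k$. Condition \eqref{trans} expresses both the holomorphy of $\bF^{\ast}$ and Griffiths transversality. Our aim is a short proof of the main theorem of \cite{K}, which produces such objects from $1$-minimal models.

\subsection{Prototype}
Let $\K$ be $\R$ or $\C$. All differential graded algebras (DGAs) are graded commutative and non-negatively graded, with $H^{0}=\K$. A morphism of DGAs is a {\em $1$-quasi-isomorphism} if it is bijective on $H^{1}$ and injective on $H^{2}$. A DGA $\N$ is {\em $1$-minimal} if $\N=\bigwedge(\U_{1}\oplus\U_{2}\oplus\cdots)$, where the $\U_{n}$ have degree $1$ and
\[
d\,\U_{n}\subset \N(n-1):=\bigwedge(\U_{1}\oplus\dots\oplus\U_{n-1}).
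\]
The dual of $\N^{1}$ is then a pro-nilpotent Lie algebra. Its continuous representations on a finite-dimensional space $V$ are the elements $\Omega\in\N^{1}\otimes\End V$ that satisfy the Maurer--Cartan equation $d\Omega+\frac12[\Omega,\Omega]=0$.

\begin{prothm}[\cite{K}]
There are a real $1$-minimal DGA $\M$, $1$-quasi-isomorphisms $\phi:\M\to A^{\ast}(M)$ and $\varphi':\M_{\C}\to A^{\ast}(M)\otimes\C$, and an $\R$-mixed Hodge structure on $\M$, all canonically determined by the K\"ahler manifold $M$, with the following property. Let $\fu$ be the dual Lie algebra of $\M$, let $(V,W_{\ast},F^{\ast})$ be a finite-dimensional $\R$-mixed Hodge structure, and let $\Omega:\fu\to\End V$ be a representation that is a morphism of mixed Hodge structures. Then there is a gauge transformation $a$ of $M\times V_{\C}$ such that
\[
\varphi'(\Omega)=a^{-1}da+a^{-1}\phi(\Omega)a
\]
and $(M\times V,\ d+\phi(\Omega),\ W_{\ast},\ aF^{\ast})$ is an $\R$-VMHS.
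\end{prothm}

\subsection{Main construction}\label{setting}
Let $(\bE_{0},\mathbf S)$ be a polarized $\R$-VHS on $M$ with fibre $V_{0}$ at $x\in M$. Assume that the monodromy $\rho$ has Zariski-dense image in $T={\rm Aut}(V_{0},\mathbf S_{x})$. The general form of the theorem, Theorem \ref{main} below, replaces $A^{\ast}(M)$ by the DGA $A=A^{\ast}(M,\Or)$ of Deligne and Hain, on which $T$ acts. It yields variations that need not be unipotent. The prototype is the case $V_{0}=0$, where $T$ is trivial and $x$ plays no role.

The proof rests on Lemma \ref{key}. It says that a morphism from a $1$-minimal DGA lifts through a $1$-quasi-isomorphism after a normalized gauge transformation, and that {\em the lift and the gauge transformation are both unique}. We build $\M$ from the cohomology ring $H^{\ast}$ of $A$ and apply the lemma three times.
\begin{itemize}
\item Lifting $\M\to H^{\ast}$ to $\ker D^{c}$ gives $\phi$.
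\item Lifting $\M_{\C}\to H^{\ast}_{\C}$ to $\ker D'$ gives a map $\varphi$.
\item Lifting $\phi$ through $\varphi$ gives an automorphism $\I$ of $\M_{\C}$ and a gauge parameter $\xi$.
\end{itemize}
The Hodge filtration of $\M$ is the split one moved by $\I^{-1}$, and $a=\exp\xi(\Omega)$. Equivariance, Griffiths transversality and functoriality all come from uniqueness.

\begin{remark}
In \cite{K}, the maps $\phi$ and $\varphi$ are built by separate inductions. A third induction, following Morgan \cite{Mor}, gives $\I$ and a homotopy. A fourth, which uses a real splitting of the mixed Hodge structure on $V$, gives transversality. Finally, for each representation, the homotopy is converted into $a$ by the method of \cite{Man}, which solves a differential equation derived from the Baker--Campbell--Hausdorff formula. The sequel \cite{K2} also passes through homotopies. Lemma \ref{key} replaces all of these steps, and the objects we obtain are those of \cite{K} (Subsection \ref{compare}). The outside results we use are Hodge theory with coefficients in a polarized VHS and the fact that gauge transformations preserve flatness.
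\end{remark}

\begin{remark}
The ideas behind the lemma are known. Its existence half is a step in the equivalence theorem of Goldman and Millson \cite[\S2]{GM}. It occurs in matrix form as \cite[Lemma 10.1.2]{K}, where it serves only for the converse theorem. Its uniqueness half is a form of gauge fixing, as in \cite{GM2} and \cite[\S2]{ES}. The closest precedent for our argument is due to Eyssidieux and Simpson \cite[\S3]{ES}. Over the deformation ring of a VHS, they compare universal Maurer--Cartan elements by a gauge transformation and a ring automorphism; see also \cite[\S9]{K} and \cite[\S4]{CDHP}. Our contribution is to make that comparison directly on the $1$-minimal model, and to use its uniqueness for the rest of the proof. Related constructions by other methods are in \cite{HZ}, \cite{Hai}, \cite{Gon} and \cite{Pri}.
\end{remark}

\subsection{Arrangement of the paper}
Section \ref{sA} recalls the DGA $A$ and its Hodge theory. Section \ref{sL} proves the lemma, and Sections \ref{sM} and \ref{sV} deduce the main theorem. Section \ref{sC}, which is not needed for the main theorem, derives the converse theorem of \cite{K} from the same lemma. References to \cite{K} follow the arXiv version.

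\section{The DGA $A^{\ast}(M,\Or)$ and Hodge theory}\label{sA}

This section contains standard material. An infinite-dimensional Hodge structure means a direct sum of finite-dimensional ones.

\subsection{The local system $\Or$}
We recall the construction of \cite{Hai}. For $y\in M$, let $P_{y}$ be the set of isometries $e:V_{0}\to\bE_{0,y}$. It is a right $T$-torsor, and $P_{x}=T$. The rings $\R[P_{y}]$ of polynomial functions form a local system of algebras $\Or$, on which $T$ acts by right translation.

Let $h_{y}:U(1)\to{\rm Aut}(\bE_{0,y},\mathbf S_{y})$ be the circle action that defines the Hodge structure at $y$. The action $e\mapsto h_{y}(z)\,e\,h_{x}(z)^{-1}$ on $P_{y}$ gives $\R[P_{y}]$, and in particular $\R[T]$, a Hodge structure of weight $0$. The product and the coaction $\R[P_{y}]\to\R[P_{y}]\otimes\R[T]$ are morphisms of Hodge structures. The functions of degree $\le k$ form a quotient VHS of $\bigoplus_{i\le k}S^{i}(\bE_{0}^{\ast}\otimes V_{0})$. Taking orthogonal complements, we see that $\Or$ is a direct sum of polarized $\R$-VHSs of weight $0$.

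Let $(A,D)$ be the DGA of forms with values in finite-rank sub-local systems of $\Or$, and put $H^{\ast}=H^{\ast}(A)$. Zariski density gives $H^{0}=\R$. We give a form of type $(a,b)$ with values in $\Or^{c,-c}$ the bidegree $(a+c,b-c)$. Then $A_{\C}=\bigoplus A^{p,q}$ is a bigraded algebra, with Hodge filtration $F^{r}=\bigoplus_{p\ge r}A^{p,q}$. We have $D=D'+D''$, where $D'$ and $D''$ are derivations of bidegrees $(1,0)$ and $(0,1)$ that commute with $T$. The operator $D^{c}=\sqrt{-1}(D''-D')$ is real.

Fix a volume form $\mu$ on $M$. The K\"ahler volume form is the canonical choice, but any other is allowed. Let $\epsilon:\Or\to\R$ be the projection onto the $T$-invariants, and put
\[
C_{\mu}=\Big\{u\in A^{0}:\int_{M}\epsilon(u)\,\mu=0\Big\}.
\]
Then $A^{0}=\R\oplus C_{\mu}$. The space $C_{\mu}$ is stable under $T$ and under the circle action, so its complexification is bigraded.

\subsection{Hodge theory}
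The following is due to Deligne; see \cite[\S2]{Zu} and \cite[\S7]{GM}. It holds for forms with values in any polarized $\R$-VHS on $M$, and hence for $A$.

\begin{theorem}\label{hodge}
The operators $D$, $D^{c}$, $D'$, $D''$ have the same space $\mathcal H$ of harmonic forms, and $\mathcal H_{\C}$ is bigraded. This makes $H^{r}\cong\mathcal H^{r}$ a polarizable Hodge structure of weight $r$, and $H^{\ast}(F^{p}A_{\C})$ maps isomorphically onto $F^{p}H^{\ast}_{\C}$. For $\partial=D^{c}$ over $\R$, and for $\partial=D'$ over $\C$,
\[
\ker\partial=\mathcal H\oplus\im\partial,\qquad \ker D\cap\im\partial=\im D\partial .
\]
\end{theorem}

We draw the usual consequence \cite[\S6]{DGMS}. The space $\ker\partial$ is a sub-DGA whose degree $0$ part is $\K$, and $\im\partial$ is an acyclic ideal in it. So the inclusion $\ker\partial\subset A$ and the projection to $\ker\partial/\im\partial\cong\mathcal H$ are quasi-isomorphisms. Giving $H^{\ast}$ the zero differential, we obtain a quasi-isomorphism of DGAs
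\[
\kappa:\ker\partial\longrightarrow H^{\ast}.
\]
It kills $\im\partial$ and sends each $D$-closed form to its class. These two properties determine $\kappa$, so it is $T$-equivariant and independent of the metric.

\subsection{Mixed Hodge $T$-modules}\label{modules}
A {\em mixed Hodge $T$-module} is a finite-dimensional $\R$-mixed Hodge structure $V$ with a rational $T$-action whose coaction $V\to V\otimes\R[T]$ is a morphism of mixed Hodge structures. The flat bundle associated with $V$ and $\rho$ is $\bE=(\Or\otimes V)^{T}$, and
\[
A^{\ast}(M,\bE)=(A\otimes V)^{T},\qquad A^{\ast}(M,\End\bE)=(A\otimes\End V)^{T}.
\]
It inherits filtrations $\bW_{\ast}$ and $\bF^{\ast}$ from $\Or\otimes V$. When $T$ is trivial, $\bE=M\times V$ with the constant filtrations.

Orthonormal frames of the Hodge bundles of $\bE_{0}$ give local smooth sections $y\mapsto e_{y}\in P_{y}$ that preserve the Hodge decomposition. Evaluation at $e_{y}$ is an isomorphism $\bE_{y}\to V$ of bifiltered spaces, since its inverse $v\mapsto(e_{y}\tau\mapsto\tau^{-1}v)$ is the coaction followed by inversion on $T$. So $(\bE,\bW_{\ast},\bF^{\ast})$ is locally a constant bifiltered bundle with fibre $V$, and the same holds compatibly for $\End\bE$.

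The right side of \eqref{trans} is the $T$-invariant part of $F^{p}(A^{1}_{\C}\otimes V)$, and $D$ preserves $F^{p}(A_{\C}\otimes V)$. Hence $(\bE,D,\bW_{\ast},\bF^{\ast})$ is an $\R$-VMHS. Moreover, for $\alpha\in(A^{1}_{\C}\otimes\End V)^{T}$,
\begin{equation}\label{crit}
D+\alpha\ \text{ satisfies \eqref{trans} for }\bF^{\ast}\iff \alpha\in F^{0}(A^{1}_{\C}\otimes\End V).
\end{equation}

\section{The lifting lemma}\label{sL}

In this section $(A,D)$ is any DGA over $\K$, and $\N=\bigwedge(\bigoplus\U_{n})$ is $1$-minimal.

\subsection{Gauge transformations}
The space $\Hom(\N^{1},A)$ is the completed tensor product of $A$ with the dual Lie algebra of $\N$. It is a pro-nilpotent differential graded Lie algebra. If $dv=\sum v_{i}'\wedge v_{i}''$, the bracket is
\[
[\alpha,\beta](v)=-\sum\big(\alpha(v'_{i})\beta(v''_{i})-\alpha(v''_{i})\beta(v'_{i})\big).
\]
The Maurer--Cartan equation for $\psi:\N^{1}\to A^{1}$ reads $D\psi(v)=\psi(dv)$. Thus its solutions are exactly the DGA morphisms $\psi:\N\to A$. For a linear map $\xi:\N^{1}\to A^{0}$, the gauge transform
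\begin{equation}\label{gauge}
\psi^{\xi}=\psi+\sum_{k\ge0}\frac{(-\ad\xi)^{k}}{(k+1)!}\big(D\xi+[\psi,\xi]\big)
\end{equation}
is again a solution \cite[\S1.3]{GM}. The sum is finite on each element of $\N^{1}$. We use three consequences of these formulas.
\begin{enumerate}
\item[(G1)] For $v\in\U_{n}$, the form $\psi^{\xi}(v)-\psi(v)-D\xi(v)$ depends only on the restrictions of $\psi$ and $\xi$ to $\U_{1}\oplus\dots\oplus\U_{n-1}$.
\item[(G2)] Formula \eqref{gauge} is natural for DGA morphisms in $\N$ and in $A$.
\item[(G3)] Let $\Omega\in\N^{1}\otimes W_{-1}\End V$ be a Maurer--Cartan element, where $(V,W_{\ast})$ is a finite-dimensional filtered space. Then $\alpha\mapsto\alpha(\Omega):=(\alpha\otimes1)\Omega$ preserves brackets and differentials. Hence
\[
\psi^{\xi}(\Omega)=a^{-1}Da+a^{-1}\psi(\Omega)a,\qquad a=\exp\xi(\Omega).
\]
\end{enumerate}

\subsection{Existence and uniqueness of lifts}

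\begin{lemma}\label{key}
Let $j:(B,d)\to(A,D)$ be a $1$-quasi-isomorphism with $B^{0}=\K$, and let $A^{0}=\K\oplus C$. For every DGA morphism $\psi:\N\to A$ there is exactly one pair consisting of a DGA morphism $\chi:\N\to B$ and a linear map $\xi:\N^{1}\to C$ such that
\[
j\circ\chi=\psi^{\xi}.
\]
\end{lemma}

\begin{proof}
Let $\alpha\in A^{1}$ and $\beta\in B^{2}$ satisfy $d\beta=0$ and $D\alpha=j(\beta)$. We claim that
\begin{equation}\label{lin}
dw=\beta,\qquad j(w)=\alpha+Du
\end{equation}
has a unique solution $(w,u)\in B^{1}\times C$. Injectivity on $H^{2}$ gives $w$ with $dw=\beta$. Then $j(w)-\alpha$ is closed, and by surjectivity on $H^{1}$ we can make it exact by adding a closed element to $w$. This proves existence. If $\alpha$ and $\beta$ vanish, injectivity on $H^{1}$ gives $w\in dB^{0}=0$, and then $u\in C\cap\K=0$. So the solution is unique, and it is therefore linear in $(\alpha,\beta)$.

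Suppose that $\chi$ and $\xi$ have been determined on $\N(n-1)$. Let $\psi_{0}$ be the gauge transform of $\psi$ by the extension of $\xi$ by zero. It is a DGA morphism, equal to $j\chi$ on $\N(n-1)$. By (G1), the conditions on $\chi(v)$ and $\xi(v)$ for $v\in\U_{n}$ are
\[
d\chi(v)=\chi(dv),\qquad j\chi(v)=\psi_{0}(v)+D\xi(v).
\]
This is \eqref{lin} with $\alpha=\psi_{0}(v)$ and $\beta=\chi(dv)$. The claim applies because $d\beta=\chi(d^{2}v)=0$ and $D\alpha=\psi_{0}(dv)=j(\beta)$.
\end{proof}

\begin{remark}\label{sym}
If $A^{0}=\K$, then $\xi=0$, and the lemma says that $\psi$ has a unique lift. In general, suppose that a group acts on $\N$, $A$ and $B$ by DGA automorphisms, preserves $C$, and commutes with $j$ and $\psi$. By (G2) and uniqueness, it commutes with $\chi$ and $\xi$.
\end{remark}

\section{$1$-minimal models on compact K\"ahler manifolds}\label{sM}

From now on $A=A^{\ast}(M,\Or)$.

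\subsection{The model of the cohomology}
We define $\M=\bigwedge(\V_{1}\oplus\V_{2}\oplus\cdots)$ as follows, giving $\V_{n}$ the weight $n$.
\begin{itemize}
\item $\V_{1}=H^{1}$, with $d=0$.
\item $\V_{2}$ is a copy of the kernel of the cup product $\bigwedge^{2}\V_{1}\to H^{2}$.
\item For $n\ge3$, $\V_{n}$ is a copy of the space of closed elements of degree $2$ and weight $n$ in $\M(n-1)$.
\end{itemize}
For $n\ge2$, the differential on $\V_{n}$ is the inclusion. Let $\pi:\M\to H^{\ast}$ be the DGA morphism that is the identity on $\V_{1}$ and zero on the other $\V_{n}$. By construction, $H^{1}(\M)=\V_{1}$ and $H^{2}(\M)=\bigwedge^{2}\V_{1}/d\V_{2}$. So $\pi$ is a $1$-quasi-isomorphism.

Only tensor operations and kernels of $T$-equivariant morphisms of Hodge structures have been used. Hence $\V_{n}$ is a polarizable Hodge structure of weight $n$, and $\pi$ is bigraded and $T$-equivariant. We obtain a split mixed Hodge structure $(W_{\ast},F_{sp}^{\ast})$ on $\M$, compatible with $d$, the product and the coaction of $\R[T]$. Here $W_{n}$ is the sum of the parts of weight $\le n$. Since $d$ preserves weights and is injective on $\V_{k}$ for $k\ge2$, we have
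\begin{equation}\label{wt}
w\in\M^{1},\quad dw\in W_{n},\quad n\ge1\quad\Longrightarrow\quad w\in W_{n}.
\end{equation}

\subsection{The maps $\phi$ and $\varphi$}
Apply Lemma \ref{key} with $j=\kappa$ and $\psi=\pi$, first for $\partial=D^{c}$ and then for $\partial=D'$. We get unique DGA morphisms
\[
\phi:\M\to\ker D^{c}\subset A,\qquad \varphi:\M_{\C}\to\ker D'\subset A_{\C}
\]
with $\kappa\phi=\pi$ and $\kappa\varphi=\pi$. As maps into $A$ and $A_{\C}$, they induce the same map on cohomology as $\pi$, so they are $1$-quasi-isomorphisms. They are $T$-equivariant by Remark \ref{sym}.

Let $\lambda\in\C^{\ast}$ act by $\lambda^{p}$ in bidegree $(p,q)$. Since $D=D''$ on $\ker D'$, this is an action on $\ker D'$ by DGA automorphisms. It preserves $\mathcal H_{\C}$ and $\im D'$, so it commutes with $\kappa$. It also commutes with $\pi$. By Remark \ref{sym} it commutes with $\varphi$, and therefore
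\begin{equation}\label{filt}
\varphi(F^{p}_{sp}\M_{\C})\subset F^{p}A_{\C}.
\end{equation}

\subsection{The mixed Hodge structure}
Now apply Lemma \ref{key} with $j=\varphi$, with $\psi$ the complexification of $\phi$, and with $C=C_{\mu}\otimes\C$. We get a unique DGA morphism $\I:\M_{\C}\to\M_{\C}$ and a unique linear map $\xi:\M^{1}_{\C}\to C_{\mu}\otimes\C$ such that
\begin{equation}\label{fund}
\varphi':=\varphi\circ\I=\phi^{\xi}.
\end{equation}
Both are $T$-equivariant by Remark \ref{sym}.

\begin{proposition}\label{mhs}
The map $\I$ is an automorphism, and $F^{p}=\I^{-1}(F^{p}_{sp})$ defines a graded-polarizable $\R$-mixed Hodge structure $(W_{\ast},F^{\ast})$ on $\M$. It is compatible with the differential, the product and the coaction of $\R[T]$. The map $\varphi'$ is a $1$-quasi-isomorphism and preserves $F^{\ast}$.
\end{proposition}

\begin{proof}
We show by induction that $\I v-v\in W_{n-1}$ for $v\in\V_{n}$. If $n=1$, then $\I v$ is closed, so it lies in $\V_{1}\otimes\C$. Taking cohomology classes in $\varphi(\I v)=\phi(v)+D\xi(v)$ gives $\I v=v$. If $n\ge2$, the induction hypothesis gives
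\[
d(\I v-v)=\I(dv)-dv\in W_{n-1},
\]
and \eqref{wt} applies.

Thus $\I$ is an automorphism that preserves $W_{\ast}$ and induces the identity on $Gr^{W}$. So $F^{\ast}$ and $F_{sp}^{\ast}$ induce the same Hodge structure on $Gr^{W}$. The compatibilities pass from $F^{\ast}_{sp}$ to $F^{\ast}$ because $\I$ is a $T$-equivariant DGA automorphism. The last assertion follows from the corresponding properties of $\varphi$, see \eqref{filt}.
\end{proof}

\section{Constructing VMHSs}\label{sV}

\subsection{Mixed Hodge $(T,\fu)$-representations}
Let $\fu$ be the dual Lie algebra of $\M$, with the filtrations dual to those of Proposition \ref{mhs}.

\begin{definition}[\cite{K}]
A {\em mixed Hodge $(T,\fu)$-representation} $\fV=(V,W_{\ast},F^{\ast},\Omega)$ consists of a mixed Hodge $T$-module $V$ and a continuous $T$-equivariant representation $\Omega:\fu\to\End V$ that is a morphism of mixed Hodge structures.
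\end{definition}

Equivalently, $\Omega$ is a Maurer--Cartan element of $(\M^{1}\otimes\End V)^{T}$ that lies in $W_{0}$ and in $F^{0}$. As $\M^{1}$ has positive weights, $\Omega$ then lies in $\M^{1}\otimes W_{-1}\End V$.

\subsection{Main construction}

\begin{theorem}\label{main}
In the setting of Subsection \ref{setting}, the $T$-equivariant $1$-quasi-isomorphisms $\phi:\M\to A$ and $\varphi':\M_{\C}\to A_{\C}$, the mixed Hodge structure on $\M$, and the map $\xi$ depend only on $(M,\bE_{0},\mathbf S,x)$ and the volume form $\mu$. Let $\fV=(V,W_{\ast},F^{\ast},\Omega)$ be a mixed Hodge $(T,\fu)$-representation, and let $(\bE,D,\bW_{\ast},\bF^{\ast})$ be attached to $V$ as in Subsection \ref{modules}. Then there is an $\R$-VMHS $(\bE_{\fV},\bW_{\fV\ast},\bF_{\fV}^{\ast})$ with the following properties.
\begin{enumerate}
\item $\bE_{\fV}$ is the bundle $\bE$ with the flat connection $D+\phi(\Omega)$.
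\item $\bW_{\fV\ast}=\bW_{\ast}$.
\item $\bF^{\ast}_{\fV}=a\bF^{\ast}$, where $a=\exp\xi(\Omega)$.
\item $\varphi'(\Omega)=a^{-1}Da+a^{-1}\phi(\Omega)a$.
\end{enumerate}
Its weight graded quotients are those of $(\bE,D,\bW_{\ast},\bF^{\ast})$.
\end{theorem}

\begin{proof}
Section \ref{sM} involved no choice other than $\mu$, which gives the first assertion. Since $\phi$, $\varphi'$ and $\xi$ are $T$-equivariant, $\phi(\Omega)$, $\varphi'(\Omega)$ and $\xi(\Omega)$ are forms with values in $W_{-1}\End\bE_{\C}$. The first is real and satisfies the Maurer--Cartan equation. We take (1)--(3) as definitions.

Property (4) is \eqref{fund} evaluated on $\Omega$, by (G3). It says that
\[
D+\varphi'(\Omega)=a^{-1}\circ(D+\phi(\Omega))\circ a .
\]
Since $\Omega\in F^{0}$ and $\varphi'$ preserves $F^{\ast}$, we have $\varphi'(\Omega)\in F^{0}$. By \eqref{crit}, $D+\varphi'(\Omega)$ satisfies \eqref{trans} for $\bF^{\ast}$. Hence $D+\phi(\Omega)$ satisfies \eqref{trans} for $a\bF^{\ast}$.

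Finally, $\phi(\Omega)$ and $a-1$ map $\bW_{k}$ into $\bW_{k-1}$. So $\bW_{\ast}$ is flat for $D+\phi(\Omega)$. The connection and the Hodge filtration induced on $Gr^{\bW}_{k}$ are those induced by $D$ and $\bF^{\ast}$, and these form an $\R$-VHS of weight $k$.
\end{proof}

Taking $V_{0}=0$ and the K\"ahler volume form proves Theorem (Prototype).

\subsection{Functoriality}
Let $f:M_{2}\to M_{1}$ be a holomorphic map of pointed connected compact K\"ahler manifolds. Suppose that $\bE_{0}$ on $M_{1}$ and $f^{\ast}\bE_{0}$ on $M_{2}$ both have Zariski-dense monodromy in $T$. Pull-back on cohomology induces a bigraded $T$-equivariant DGA morphism $f_{\M}:\M_{1}\to\M_{2}$ between the two models. Conditions (V) and (V') of \cite{K} amount to $f^{\ast}C_{\mu_{1}}\subset C_{\mu_{2}}$.

\begin{proposition}
If $f^{\ast}C_{\mu_{1}}\subset C_{\mu_{2}}$, then $f_{\M}$ is a morphism of mixed Hodge structures, and the pull-back of the variation attached to $(V,W_{\ast},F^{\ast},\Omega)$ is the variation attached to $(V,W_{\ast},F^{\ast},f_{\M}(\Omega))$.
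\end{proposition}

\begin{proof}
The map $f^{\ast}$ commutes with $D'$, $D''$ and $\kappa$. Uniqueness of lifts gives $\phi_{2}f_{\M}=f^{\ast}\phi_{1}$ and $\varphi_{2}f_{\M}=f^{\ast}\varphi_{1}$. By (G2), the pairs $(\I_{2}f_{\M},\,\xi_{2}f_{\M})$ and $(f_{\M}\I_{1},\,f^{\ast}\xi_{1})$ both solve Lemma \ref{key} for $j=\varphi_{2}$ and $\psi=f^{\ast}\phi_{1}$. So they are equal, and both assertions follow.
\end{proof}

\subsection{Comparison with Kasuya's construction}\label{compare}
Nothing above depends on this subsection, in which we check that our objects are those of \cite{K}. His bundle $\bigoplus_{\alpha}(V_{\alpha}^{\ast}\otimes V)^{T}\otimes\bE_{\alpha}$ is our $\bE$, written through the isotypic decomposition of $V$. We identify his complex model with $\M_{\C}$ by his split isomorphism $\I_{sp}$. His two maps send $\V_{1}$ to harmonic representatives, and the other generators into $\im D^{c}$ and $\im D'$ respectively. So they lift $\pi$, and they equal our $\phi$ and $\varphi$.

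In \cite[\S6.7, \S6.11]{K} he constructs an isomorphism $\I_{K}$ and a homotopy $H:\M_{\C}\to A_{\C}\otimes[t,dt]$ from $\varphi\I_{K}$ to $\phi$. By its defining formula, the $dt$-part of $H(v)$ on a generator $v$ is $b(v)\,dt$, where $b(v)\in C_{\mu}\otimes\C$ does not depend on $t$.

A homotopy is determined by its value at $t=0$ and its $dt$-parts on generators. Indeed, the $dt$-part of the equation $DH(v)=H(dv)$ gives the $t$-derivative of the rest of $H(v)$, by induction on the weight. The gauge transform $(\varphi\I_{K})^{tb}$, formed in $A_{\C}\otimes[t,dt]$, has the same value at $t=0$ as $H$. It has the same $dt$-part because $[b,b]=0$. So it equals $H$, and setting $t=1$ gives $\varphi\I_{K}=\phi^{-b}$. By Lemma \ref{key},
\[
\I_{K}=\I,\qquad b=-\xi .
\]
In particular the two mixed Hodge structures on $\M$ coincide. The differential equation in the proof of \cite[Proposition 7.2.3]{K} has a constant right side, so its solution is linear in $t$. With the sign required by property (4), it gives $a=\exp\xi(\Omega)$.

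\section{Recovering a VMHS from a representation}\label{sC}

\subsection{The converse theorem}
For trivial $T$, the next theorem says that every unipotent $\R$-VMHS arises from Theorem (Prototype), which is \cite[Theorem 10.0.1]{K}. Versions with base points are in \cite{HZ} and \cite[\S8]{Pri}.

\begin{theorem}
Let $(\mathbf V,\nabla,\bW_{\ast},\mathbf G^{\ast})$ be an $\R$-VMHS on $M$. Suppose that each $Gr^{\bW}_{k}\mathbf V$ is isomorphic to the $\R$-VHS attached to a mixed Hodge $T$-module $V_{k}$ that is pure of weight $k$. Then $\mathbf V$ is isomorphic to $(\bE_{\fV},\bW_{\fV\ast},\bF^{\ast}_{\fV})$ for some mixed Hodge $(T,\fu)$-representation $\fV$.
\end{theorem}

\begin{proof}
Put $V=\bigoplus V_{k}$, with its split structure $(W_{\ast},F^{\ast})$, and identify the associated variation $\bE$ with $Gr^{\bW}\mathbf V$. Let $\fn=W_{-1}\End V$. The DGA $\N=\bigwedge\fn^{\ast}$ is $1$-minimal and bigraded, with $\U_{n}$ the part of $\fn^{\ast}$ of weight $n$. Morphisms $\N\to A$ are the Maurer--Cartan elements of $A^{1}\otimes\fn$.

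Choose a real smooth splitting $s:\bE\to\mathbf V$ of the weight filtration. Choose also a complex one, $s'$, with $s'\bF^{\ast}=\mathbf G^{\ast}$, by lifting each Hodge bundle $\bE^{p,k-p}$ into $\mathbf G^{p}\cap\bW_{k}$. Then
\[
s^{-1}\nabla s=D+\alpha,\qquad s'^{-1}\nabla s'=D+\alpha'
\]
for $T$-invariant Maurer--Cartan elements $\alpha\in A^{1}\otimes\fn$ and $\alpha'\in A^{1}_{\C}\otimes\fn$. By \eqref{crit}, $\alpha'\in F^{0}$. Lemma \ref{key} and Remark \ref{sym} give $T$-invariant pairs $(\Omega,\eta)$ and $(\Omega',\eta')$, the first of them real, with
\[
\alpha^{\eta}=\phi(\Omega),\qquad (\alpha')^{\eta'}=\varphi'(\Omega').
\]
By \eqref{wt} and induction on $n$, the morphism $\Omega:\N\to\M$ maps $\U_{n}$ into $W_{n}$. Thus $\Omega\in W_{0}$.

We claim that $\Omega'$ and $\eta'$ lie in $F^{0}$. The map $\varphi':F^{p}\M_{\C}\to F^{p}A_{\C}$ is bijective on $H^{1}$ and injective on $H^{2}$, by Theorem \ref{hodge} and because $\I$ identifies $F^{p}\M_{\C}$ with the direct summand $F^{p}_{sp}\M_{\C}$ of the complex $\M_{\C}$. Also $C_{\mu}\otimes\C$ is bigraded. Hence the solution of \eqref{lin} lies in $F^{p}$ whenever its data do. Brackets and $D$ preserve $F^{0}$, so the claim follows from the induction in Lemma \ref{key}.

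Replace $s$ by $se^{\eta}$ and $s'$ by $s'e^{\eta'}$. We then have $\alpha=\phi(\Omega)$ and $\alpha'=\varphi'(\Omega')$, and still $s'\bF^{\ast}=\mathbf G^{\ast}$. Put $a=\exp\xi(\Omega)$ and $\gamma=a^{-1}s^{-1}s'$. By \eqref{fund} and (G3),
\[
\gamma^{-1}\circ(D+\varphi'(\Omega))\circ\gamma=D+\varphi'(\Omega').
\]

Factor $\gamma=e^{\zeta}c$, with $\zeta\in(C_{\mu}\otimes\fn_{\C})^{T}$ and a constant $c\in1+\fn_{\C}^{T}$. This can be done one weight at a time. If the constant component $\delta$ of $\log(\gamma c^{-1})$ lies in $W_{-n}$, then replacing $c$ by $e^{\delta}c$ moves that component into $W_{-n-1}$. Now
\[
\varphi'(\Omega)^{\zeta}=\varphi'(c\,\Omega'c^{-1}),
\]
so the uniqueness in Lemma \ref{key} gives $\zeta=0$ and $\Omega=c\,\Omega'c^{-1}$.

The element $c$ commutes with $T$ and acts trivially on $Gr^{W}V$, and $\Omega'\in F^{0}$. Therefore $\fV=(V,W_{\ast},cF^{\ast},\Omega)$ is a mixed Hodge $(T,\fu)$-representation. Its Hodge filtration is
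\[
\bF_{\fV}^{\ast}=ac\,\bF^{\ast}=s^{-1}s'\bF^{\ast}=s^{-1}\mathbf G^{\ast},
\]
so $s$ is the required isomorphism.
\end{proof}

\end{document}
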